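# A short proof of the Maulik–Shankar–Tang theorem on reductions of abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik, Shankar and Tang proved that a generically ordinary family of abelian surfaces over a curve in characteristic $p$ has, under natural hypotheses, infinitely many split fibres. We give a short proof of their theorem. Their crystalline decay lemma is replaced by the evaluation of a homomorphism of one-dimensional formal groups at a single torsion point. Their analysis of thin sets of represented integers is replaced by one packing bound and dominated convergence.

## 1. Introduction

Let $p$ be an odd prime, let $k=\overline{\mathbb F}_p$, and let $\mathcal A_2$ be the moduli stack of principally polarized abelian surfaces over $k$. An endomorphism $s$ of such a surface is *special* if it is Rosati-symmetric of trace zero. Then $s^2=Q(s)$ is an integer, positive if $s\ne0$. The Heegner divisor $Z(m)$ parametrizes special endomorphisms with $Q(s)=m$.

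**Theorem.** *Let $C$ be an irreducible smooth quasi-projective curve over $k$ with a finite morphism $C\to\mathcal A_2$. Assume that the corresponding family $A/C$ is generically ordinary.*

1. *If $C$ is projective and its image lies in no $Z(m)$, then $A_P$ is non-simple for infinitely many $P\in C(k)$.*
2. *If the image of $C$ lies in some $Z(D)$ with $p\nmid D$, then $A_P$ is isogenous to the square of an elliptic curve for infinitely many $P\in C(k)$.*

**Previous work.** For $p\ge5$ this is the main theorem of Maulik–Shankar–Tang [MST]. Chai and Oort [CO, Prop. 7.3] had treated products of elliptic curves.

The proof in [MST] has two long parts. The first is a decay lemma for special endomorphisms at supersingular points, proved by a case analysis of infinite products of crystalline Frobenius matrices. The second is a lattice-point count. It uses exceptional sets of integers, primes represented by binary forms, and bounds for cusp forms that are uniform in the level.

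The method was later extended to all GSpin Shimura varieties [MST2], to bad reduction [T], to non-ordinary families [J, JSY], and to square classes [Hu]. The strongest result for ordinary families is due to Jiang and Shankar [JS], who allow every odd $p$ and any increasing sequence of indices $m$ prime to $p$. Besides decay estimates, they use the parabolicity conjecture, a Mumford–Tate theorem in characteristic $p$, and the subspace theorem.

**What is new.** The contribution of this paper is the proof, which has three new steps.

- The only decay estimate needed is Lemma 1, an elementary statement about one-dimensional formal groups. It requires no $F$-crystals and no case analysis. Nothing of the kind is needed at non-supersingular points.
- In part (2) with $p$ inert in $\mathbb Q(\sqrt D)$, no decay estimate is needed at all. It suffices to compare the indices $m$ divisible by $p$ with all indices.
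- One summable bound (Lemma 3) lets us treat each lattice of special endomorphisms separately. No exceptional sets and no uniformity in the level are required.

The strategy of comparing local and global intersection numbers comes from [CO, MST], and the use of the Hasse invariant from [MST]. The bound (6) for short vectors is an idea of [SSTT, MST2]. Lemma 1 is related to Keating's exact computation of endomorphism rings [Ke]. We use no result from these papers. The standard facts we quote are in §2, and all of them are also inputs to [MST], apart from classical facts about surfaces.

## 2. Set-up

### 2.1. Reductions

We may replace $C$ by a finite cover. We therefore add a full level structure prime to $p$, so that $\mathcal A_2$ becomes a smooth scheme. In part (2) we may also assume that $A/C$ has a special endomorphism $x$ with $x^2=D$.

Suppose first that $D$ is a square. We recall the argument of Chai and Oort. Generically, $A$ is isogenous to a product of ordinary elliptic curves with invariants $j_1,j_2\in k(C)$. One of them, say $j_1$, is non-constant. If $j_2$ is constant we are done, because an ordinary isogeny class over $k$ is infinite.

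Otherwise, the degree of $f_n=j_1^{p^n}-j_2$ tends to infinity. Fix a point $P$ of the smooth completion $\overline C$. For large $n$, either $f_n$ has a pole at $P$, or $\operatorname{ord}_Pf_n\le\operatorname{ord}_P(j_2-j_2(P))$. So the zeros of the $f_n$ form an infinite set. At these zeros the two elliptic curves are isogenous.

Two cases remain.

**(S)** *Part (1).* Let $\mathcal M$ be the component of $\mathcal A_2$ to which $C$ maps. Let $L=\mathbb Z^5$ with the form $x_0^2+x_1x_2-x_3x_4$, and put $r=5$.

**(H)** *Part (2), with $D$ not a square.* Let $\mathcal M$ be the component of the moduli space of pairs $(A,x)$ to which $C$ maps. It is a Hilbert modular surface. Its lattice $L$ is the orthogonal complement of a vector of norm $D$ in the lattice above, and we put $r=4$. In this case "special" includes the condition $sx=-xs$, and $Z(m)$ denotes the corresponding divisor on $\mathcal M$.

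In both cases $L$ has signature $(r-2,2)$, and $\Lambda=L\otimes\mathbb Z_p$ is self-dual. The variety $\mathcal M$ is a component of the smooth special fibre of the GSpin Shimura variety of $L$. The $Z(m)$ are its special divisors, and the determinant $\omega$ of the Hodge bundle is its bundle of weight one forms [KR1, KR2, MP].

Write $\mathbb H$ for the hyperbolic plane over $\mathbb Z_p$, $\mathbb U$ for the norm form of the unramified quadratic extension, and $\mathbb U(p)$ for $\mathbb U$ with its form multiplied by $p$. In case (H), $\det L\in D\,\mathbb Q^{\times2}$. Hence $\Lambda\cong\mathbb H\oplus\mathbb H$ if $p$ splits in $\mathbb Q(\sqrt D)$, and $\Lambda\cong\mathbb H\oplus\mathbb U$ if $p$ is inert.

In case (S), every point of $Z(b^2)$ is non-simple, since $(s-b)(s+b)=0$ and $s\neq\pm b$.

In case (H), an ordinary point of $Z(m)$ has a non-commutative endomorphism ring. Simple ordinary abelian varieties over $k$ have commutative endomorphism rings, so such a point is isogenous to the square of an elliptic curve. We may thus assume in both cases that no $Z(m)$ contains the image of $C$.

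### 2.2. Degrees

There is a homomorphism $\deg_C:\operatorname{Pic}(\mathcal M)\to\mathbb Q$ with $d:=\deg_C\omega>0$ and the following property. If $Z$ is an effective divisor not containing the image of $C$, with local intersection multiplicities $i_P(Z)$, then

$$\sum_{P\in C(k)} i_P(Z)\le \deg_C Z,\quad\text{with equality if $C$ or $Z$ is proper.}\tag{1}$$

In case (S), take the usual degree.

In case (H), note that the endomorphism algebra of a degenerating abelian surface acts on the rational character group of its toric part. This space has dimension 1 or 2. It follows that:

- Every degeneration in $\mathcal M$ is purely toric. So the normalization $\mathcal M^*$ of the Satake compactification [FC] in $\mathcal M$ adds only finitely many points. It is a normal projective surface, on which $\omega$ is ample.
- $Z(m)$ is proper whenever the quaternion algebra $(D,m)_{\mathbb Q}$, generated by $x$ and $s$, is a division algebra.

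Given $Z$, take its closure in $\mathcal M^*$, form Mumford's pull-back [Mu] to a resolution of the boundary points, and let $\deg_CZ$ be its degree on $\overline C$. Mumford's pull-back is linear, preserves effectivity, and agrees with the usual pull-back on Cartier divisors. This gives the stated properties.

Let $h_P$ be the order of vanishing at $P$ of the Hasse invariant, a section of $\omega^{p-1}$. By (1),

$$\sum_P h_P\le(p-1)d.\tag{2}$$

### 2.3. Lattices

Let $t$ be a uniformizer at $P\in C(k)$, and put $R_n=k[t]/(t^n)$. Let $L_{P,n}$ be the positive definite lattice of special endomorphisms of $A$ over $R_n$, and put $\Lambda_{P,n}=L_{P,n}\otimes\mathbb Z_p$. By rigidity [Ka, §1], $L_{P,1}\supset L_{P,2}\supset\cdots$, and each index is a power of $p$.

Write $\rho(M,m)$ for the number of vectors of norm $m$ in a lattice $M$. The definition of $Z(m)$ gives

$$i_P(Z(m))=\sum_{n\ge1}\rho(L_{P,n},m).\tag{3}$$

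**Fact A** [KR1, KR2, HP]. If $P$ is not supersingular, then $L_{P,1}$ has rank at most 3. If $P$ is supersingular, then:

- $L_{P,1}\otimes\mathbb Z_\ell\cong L\otimes\mathbb Z_\ell$ for every $\ell\ne p$;
- $\Lambda_{P,1}$ is the module of special endomorphisms of $A_P[p^\infty]$;
- $\Lambda_{P,1}\otimes\mathbb Q_p$ has the same dimension and determinant as $\Lambda\otimes\mathbb Q_p$, and the opposite Hasse–Witt invariant.

### 2.4. Fourier coefficients

Let $M$ be a non-degenerate quadratic $\mathbb Z_\ell$-lattice. We use the self-dual Haar measure, for which $\operatorname{vol}(M)=[M^\vee:M]^{-1/2}$. For $0\ne u\in\mathbb Z_\ell$, put

$$\mu(M,u)=\lim_{i\to\infty}\ell^i\operatorname{vol}\{s\in M: Q(s)\equiv u \bmod \ell^i\}.$$

This is the density at $u$ of the push-forward of the measure under $Q$. It depends only on the class $u\,\mathbb Z_\ell^{\times2}$. For a $\mathbb Z$-lattice $M$ of rank $r$, put

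$$e(M,m)=\frac{(2\pi)^{r/2}m^{r/2-1}}{\Gamma(r/2)}\prod_\ell\mu(M\otimes\mathbb Z_\ell,m),\qquad e(m)=e(L,m).$$

**Fact B** (Siegel; see [I, Ch. 11]). For a fixed positive definite lattice $M$ of rank $r\in\{4,5\}$,
$$\rho(M,m)=e(M,m)+O_M(m^{r/2-5/4}).$$

**Fact C.** $\deg_CZ(m)=d\,e(m)+O(m^{r/2-5/4})$.

Indeed, by Borcherds' modularity theorem [B], in the form [HM, Thm. B], the numbers $\deg_CZ(m)$ are coefficients of a vector-valued modular form of weight $r/2$. Its constant term is $-d$ at the zero coset of $L^\vee/L$ and zero at the other cosets. Its Eisenstein part has coefficients $d\,e(m)$ by [BKs, BKn]. The error terms in Facts B and C are coefficients of fixed cusp forms, for which we use Hecke's bound in weight $5/2$ and Deligne's in weight 2.

We also use the standard estimates for singular series [I, Ch. 11]. In case (S), $e(m)\asymp m^{3/2}$. In case (H), $e(m)\ll_\varepsilon m^{1+\varepsilon}$, and for $\ell\nmid2D$, with $\chi=\left(\frac D\ell\right)$,

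$$\mu(L\otimes\mathbb Z_\ell,m)=(1-\chi\ell^{-2})\sum_{i=0}^{v_\ell(m)}(\chi/\ell)^i.\tag{4}$$

## 3. Homomorphisms of formal groups

**Lemma 1.** *Let $G_1,G_2$ be one-dimensional formal groups over $R_n$ whose special fibres have height 2. Suppose their Hasse invariants have $t$-adic orders $h_1\le h_2$. Let $q=p^j$ with $j\ge1$, and suppose that*
$$n>\frac{(h_1+h_2)\,q}{p-1}.$$
*Then the image of $\operatorname{Hom}_{R_n}(G_1,G_2)$ in $\operatorname{Hom}_k(G_1,G_2)/q$ is cyclic.*

*Proof.* By Lubin–Tate theory [LT], $G_i$ is obtained from a universal formal group law over $k[[w]]$ by substituting for $w$ an element $w_i$ of order $h_i$. Lifting $w_i$, we regard $G_i$ as a law over $k[[t]]$. It satisfies

$$[p](z)=w_iz^p\cdot(\text{unit})+z^{p^2}\cdot(\text{unit}).\tag{5}$$

Both laws are constant modulo $t^{h_1}$. By rigidity, every $y\in\operatorname{Hom}_{R_n}(G_1,G_2)$ is therefore congruent modulo $t^{h_1}$ to its reduction $\bar y\in k[[z]]$.

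Let $\mathfrak m$ be the maximal ideal of the valuation ring of $\overline{k((t))}$, with $v(t)=1$. By (5), the $p$-torsion of $G_i(\mathfrak m)$ has order $p$, and its non-zero points have valuation $h_i/(p^2-p)$. In particular, $G_2(\mathfrak m)[q]$ is cyclic.

Start with a non-zero $p$-torsion point of $G_1$, and take $j-1$ successive preimages under $[p]$. By (5), each step divides the valuation by $p^2$. We obtain
$$\xi\in G_1(\mathfrak m)[q],\qquad v(\xi)=\frac{p\,h_1}{(p-1)\,q^2}.$$

Let $B\subset G_2(\mathfrak m)$ be the subgroup of points of valuation greater than $h_1/(p-1)$. The value $y(\xi)$ is defined modulo $t^n$, so there is a homomorphism
$$\operatorname{ev}:\operatorname{Hom}_{R_n}(G_1,G_2)\to G_2(\mathfrak m)/B,\qquad y\mapsto y(\xi).$$
The lemma follows from the next two claims.

*The image of $\operatorname{ev}$ is cyclic.* By the Newton polygon of (5), every $c\in G_2(\mathfrak m)$ has a preimage under $[p]$ of valuation at least $(v(c)-h_2)/p$. Iterating, every $c$ with $v(c)\ge n$ has a preimage under $[q]$ of valuation at least
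$$\frac nq-\frac{h_2}{p-1}>\frac{h_1}{p-1}.$$
Thus $c\in[q]B$. If $z$ represents $y(\xi)$, then $v([q]z)\ge n$, so $z\in G_2(\mathfrak m)[q]+B$. Hence the image of $\operatorname{ev}$ lies in a cyclic group.

*If $\operatorname{ev}(y)=0$, then $q$ divides $\bar y$.* The module $\operatorname{Hom}_k(G_1,G_2)$ is isomorphic to the maximal order of the quaternion division algebra over $\mathbb Q_p$, with valuation given by the height. So if $q\nmid\bar y$, the leading term of $\bar y$ has degree at most $q^2/p$. Then
$$v(\bar y(\xi))\le\frac{q^2}{p}\,v(\xi)=\frac{h_1}{p-1}<h_1.$$
Since $y\equiv\bar y\bmod t^{h_1}$, it follows that $y(\xi)\notin B$. ∎

**Lemma 2.** *Let $P$ be supersingular, let $q=p^j$ with $j\ge1$, and let $n>h_Pq/(p-1)$.*

*(a) In case (H) with $p$ split, $\Lambda_{P,1}\cong\mathbb U\oplus\mathbb U(p)$ and $[\Lambda_{P,1}:\Lambda_{P,n}]\ge q^3$.*

*(b) In case (S), put $\Sigma_n=\{s\in\Lambda_{P,n}:Q(s)=1\}$. Then $\Sigma_n$ meets at most $2q$ cosets of $q\Lambda_{P,1}$. If $\Sigma_1\neq\emptyset$, then $\Lambda_{P,1}\cong\langle1\rangle\oplus\mathbb U\oplus\mathbb U(p)$.*

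*Proof.* For any $n\geq 1$, suppose that the $p$-divisible group $G$ of $A$ over $R_n$ has a symmetric endomorphism $\iota$ of trace zero with $\iota^2=1$. The idempotents $(1\pm\iota)/2$ give an orthogonal decomposition $G=G_1\times G_2$. Each factor is connected, principally polarized and of height 2, hence is a one-dimensional formal group.

The symmetric endomorphisms of $G_i$ are scalars, as one checks on the special fibre. So the symmetric trace-zero endomorphisms of $G$ are the matrices
$$\begin{pmatrix}a&y^\dagger\\ y&-a\end{pmatrix},\qquad a\in\mathbb Z_p,\quad y\in\operatorname{Hom}_{R_n}(G_1,G_2),$$
with $Q=a^2+y^\dagger y$. Such a matrix anticommutes with $\iota$ exactly when $a=0$. Over $k$, the form $y^\dagger y$ is isometric to the norm form of the maximal quaternion order, which is $\mathbb U\oplus\mathbb U(p)$.

If $n>h_P$, the orders of the Hasse invariants of the factors satisfy $h_1+h_2=h_P$. Replacing $\iota$ by $-\iota$ if necessary, we have $h_1\le h_2$. So Lemma 1 applies to every $n$ as in the statement.

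(a) Take $\iota=x/\sqrt D$. Then $\Lambda_{P,1}=\operatorname{Hom}_k(G_1,G_2)$. The image of $\Lambda_{P,n}$ in $\Lambda_{P,1}/q\cong(\mathbb Z/q)^4$ is cyclic, so it has index at least $q^3$.

(b) Taking $\iota\in\Sigma_1$ gives the last assertion. For the first, we may assume $\Sigma_n\ne\emptyset$ and take $\iota\in\Sigma_n$. Let $y_0$ generate the cyclic group in Lemma 1. Modulo $q\Lambda_{P,1}$, each element of $\Sigma_n$ has the form $a\iota+by_0$, where
$$a^2+b^2Q(y_0)\equiv1 \pmod q.$$
This congruence has at most $2p$ solutions modulo $p$, all non-singular. It therefore has at most $2q$ solutions modulo $q$. ∎

## 4. Counting

We fix a non-zero $u\in\mathbb Z_p$ and a set of positive integers $T\subset u\,\mathbb Z_p^{\times2}$ as follows.

In case (S), take $u=1$ and $T=\{b^2:p\nmid b\}$.

In case (H), let $u$ be arbitrary. Choose a prime $\ell_0\nmid2pD$ that is inert in $\mathbb Q(\sqrt D)$. By the Chinese remainder theorem, there is an arithmetic progression $T\subset u\,\mathbb Z_p^{\times2}$ on which $v_{\ell_0}(m)=1$, and on which $\mu(L\otimes\mathbb Z_\ell,m)$ is a positive constant for each $\ell\mid2D$. For $m\in T$, the algebra $(D,m)_{\mathbb Q}$ ramifies at $\ell_0$, so $Z(m)$ is proper. Moreover, (4) gives $e(m)\gg\varphi(m)$ on $T$, where $\varphi$ is Euler's function.

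Put
$$E(X)=\sum_{m\in T,\ m\le X^2}e(m),\qquad N_{P,n}(X)=\sum_{m\in T,\ m\le X^2}\rho(L_{P,n},m).$$
In both cases $E(X)\gg X^4$ for large $X$. The error terms in Facts B and C, summed over the same $m$, are $O(X^{7/2})$.

**Lemma 3.** *For each $P\in C(k)$ we have $N_{P,n}(X)\ll X^4n^{-17/15}$, uniformly in $n\ge1$ and $X>0$.*

*Proof.* Write $|s|=Q(s)^{1/2}$. If $0\ne s\in L_{P,n}$, then (3), (1) and Fact C give

$$n\le i_P\bigl(Z(Q(s))\bigr)\le\deg_CZ(Q(s))\ll|s|^3.\tag{6}$$

So the minimal length $\lambda$ of $L_{P,n}$ satisfies $\lambda\gg n^{1/3}$. The ball of radius $X$ contains no non-zero lattice vector if $X<\lambda$. Otherwise it contains at most $(3X/\lambda)^{\operatorname{rank}L_{P,n}}$ of them. Hence, for $\kappa\in\{4,5\}$ with $\kappa\ge\operatorname{rank}L_{P,n}$,

$$N_{P,n}(X)\ll X^\kappa n^{-\kappa/3}.\tag{7}$$

Taking $\kappa=4$ proves the lemma, unless we are in case (S) and $P$ is supersingular.

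In that case, Lemma 2(b) gives a power $q\asymp n$ of $p$ such that $\Sigma_n$ meets at most $2q$ cosets of $q\Lambda_{P,1}$. (For the finitely many $n\le h_Pp/(p-1)$, take $q=1$.)

Let $N^*(X)$ count the primitive vectors $s\in L_{P,n}$ whose length is an integer $b\le X$ prime to $p$. The points $s/b$ are distinct. They lie both in $\Sigma_n$ and on the real unit sphere $S^4$. If two of them, $s/b$ and $s'/b'$, lie in the same coset of $q\Lambda_{P,1}$, then
$$bb'\,Q(s/b-s'/b')=2bb'-\bigl(Q(s+s')-Q(s)-Q(s')\bigr)$$
is a positive integer divisible by $q^2$. Their distance on $S^4$ is therefore at least $q/X$. Each coset thus contains $O(1+X^4/q^4)$ of these points, and
$$N^*(X)\ll n+X^4n^{-3}.$$

Combine this with (7) for $\kappa=5$, using $\min(\alpha,\beta)\le\alpha^{1/5}\beta^{4/5}$:
$$N^*(X)\ll\min(n,\,X^5n^{-5/3})+X^4n^{-3}\ll X^4n^{-17/15}.$$
Finally, $N_{P,n}(X)\le\sum_{c\ge1}N^*(X/c)$, and $\sum c^{-4}$ converges. ∎

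**Proposition 4.** *Suppose that the theorem fails for $C$. Then*

$$\sum_{P\ \mathrm{supersingular}}\ \sum_{n\ge1}\mu(\Lambda_{P,n},u)=d\,\mu(\Lambda,u).\tag{8}$$

*This holds for $u=1$ in case (S), and for every non-zero $u\in\mathbb Z_p$ in case (H).*

*Proof.* The curve $C$ has finitely many non-ordinary points. By §2.1, there is then a finite set $\mathcal P\subset C(k)$ containing all supersingular points and all points that lie on some $Z(m)$ with $m\in T$. By (1) and (3),
$$\frac1{E(X)}\sum_{m\in T,\ m\le X^2}\deg_CZ(m)=\sum_{P\in\mathcal P}\sum_{n\ge1}\frac{N_{P,n}(X)}{E(X)}.$$

Let $X\to\infty$. The left side tends to $d$ by Fact C. On the right, Lemma 3 and dominated convergence allow us to take the limit term by term.

If $P$ is not supersingular, then $N_{P,n}(X)=O(X^3)$, so the limit is 0. If $P$ is supersingular, then $L_{P,n}$ and $L$ are isometric at every $\ell\neq p$. So for $m\in T$,
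$$e(L_{P,n},m)=e(m)\,\frac{\mu(\Lambda_{P,n},u)}{\mu(\Lambda,u)}.$$
The denominator is positive, since $\Lambda$ contains a hyperbolic plane. By Fact B, the limit is $\mu(\Lambda_{P,n},u)/\mu(\Lambda,u)$. ∎

## 5. Proof of the theorem

We show that (8) is impossible. All sums below run over supersingular $P$ and all $n\ge1$.

We first record a summation. Suppose that $0\le c_{P,n}\le\alpha$ for all $P$ and $n$. Suppose also that $c_{P,n}\le\beta q^{-3}$ whenever $q=p^j$, $j\ge1$ and $n>h_Pq/(p-1)$. Write $\sum_nc_{P,n}=\int_0^\infty c_{P,\lceil\tau\rceil}\,d\tau$, and cut the range at the points $h_Pp^j/(p-1)$, $j\geq 1$. Together with (2), this gives

$$\sum c_{P,n}\le\sum_Ph_P\Bigl(\frac{p\alpha}{p-1}+\beta\sum_{j\ge1}p^{-2j}\Bigr)\le d\Bigl(p\alpha+\frac{\beta}{p+1}\Bigr).\tag{9}$$

### Case (S)

Let $M$ be a $\mathbb Z_p$-lattice of rank 5, and let $q=p^j$ with $j\geq1$. By Hensel's lemma, each coset of $qM$ on which $Q\equiv1\bmod q$ contributes $\operatorname{vol}(M)\,q^{-4}$ to $\mu(M,1)$.

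The equation $x_0^2+x_1x_2-x_3x_4=1$ has $p^4+p^2$ solutions over $\mathbb F_p$. Hence $\mu(\Lambda,1)=1+p^{-2}$.

Points with $\Sigma_1=\emptyset$ contribute nothing to (8). At the others, $\Lambda_{P,1}\cong\langle1\rangle\oplus\mathbb U\oplus\mathbb U(p)$. This lattice has volume $1/p$, and $Q\equiv1$ has $p^2(p^2-p)$ solutions modulo $p$. Therefore
$$\mu(\Lambda_{P,n},1)\le\mu(\Lambda_{P,1},1)=\frac{p-1}{p^2}.$$
For $n>h_Pq/(p-1)$, Lemma 2(b) gives $\mu(\Lambda_{P,n},1)\le2q\cdot p^{-1}q^{-4}$. By (9),
$$\sum\mu(\Lambda_{P,n},1)\le d\Bigl(\frac{p-1}p+\frac2{p(p+1)}\Bigr)=\frac p{p+1}\,d\,\mu(\Lambda,1).$$
This contradicts (8), since $d>0$.

### Case (H)

For a $\mathbb Z_p$-lattice $M$, put $M^0=\{s\in M: p\mid Q(s)\}$. Integrating (8) over $u\in\mathbb Z_p$ and over $u\in p\mathbb Z_p$ gives

$$\sum\operatorname{vol}(\Lambda_{P,n})=d,\qquad \sum\operatorname{vol}(\Lambda_{P,n}^0)=d\operatorname{vol}(\Lambda^0).\tag{10}$$

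Counting the zeros of $Q$ on $\Lambda/p\Lambda$ gives
$$\operatorname{vol}(\Lambda^0)=\frac1p\pm\frac{p-1}{p^3},$$
with the sign $+$ if $p$ splits in $\mathbb Q(\sqrt D)$ and $-$ if $p$ is inert.

*Suppose that $p$ splits.* By Lemma 2(a), $\operatorname{vol}(\Lambda^0_{P,n})\le\operatorname{vol}(\Lambda^0_{P,1})=p^{-3}$. For $n>h_Pq/(p-1)$, the same lemma gives $\operatorname{vol}(\Lambda^0_{P,n})\le p^{-1}q^{-3}$. By (9),
$$\sum\operatorname{vol}(\Lambda^0_{P,n})\le\frac dp\Bigl(\frac1p+\frac1{p+1}\Bigr)<\frac dp<d\operatorname{vol}(\Lambda^0).$$
This contradicts (10).

*Suppose that $p$ is inert.* By Fact A, $\Lambda_{P,1}\otimes\mathbb Q_p\cong(\mathbb H\oplus\mathbb U(p))\otimes\mathbb Q_p$. The lattice $\mathbb H\oplus\mathbb U(p)$ is maximal, and all maximal lattices in a $p$-adic quadratic space are isometric [O, 91:2]. So every $\Lambda_{P,n}$ embeds in $\mathbb H\oplus\mathbb U(p)$.

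On this lattice, $Q\bmod p$ is a product of two linear forms. Hence $\Lambda^0_{P,n}$ contains a subgroup of index at most $p$ in $\Lambda_{P,n}$. By the first equation in (10),
$$\sum\operatorname{vol}(\Lambda^0_{P,n})\ge\frac1p\sum\operatorname{vol}(\Lambda_{P,n})=\frac dp>d\operatorname{vol}(\Lambda^0).$$
This contradicts the second equation in (10). The theorem is proved. ∎

**Remark.** The argument also gives the companion result of [MST]: under the hypotheses of part (1), infinitely many ordinary fibres have real multiplication by the maximal order of a real quadratic field. Take for $T$ the squarefree $m$ with $m\equiv3\bmod4$ and $m\equiv1\bmod p$, so that $\mathbb Z[\sqrt m]$ is maximal. Then $E(X)\gg X^5$, the error terms sum to $O(X^{9/2})$, and (7) with $\kappa=5$ replaces Lemma 3. The rest is unchanged.
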